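# Exact sup-norm contraction of log-density priors at every smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study posterior contraction in supremum norm for density estimation on $[0,1]^d$, with independent wavelet coefficients on the log-density. For $d=1$, the spike-and-slab prior was known to attain the adaptive minimax rate when the smoothness $s$ exceeds $1/2$, and to come within a factor $\log n$ of it otherwise. That result needs a slab with doubly exponential tails, scaled according to a lower bound on $s$. We obtain the exact rate $(\log n/n)^{s/(2s+d)}$ for all $s>0$ and all $d$, with no lower bound on $s$ in the prior. If the series has $o(n/\log n)$ terms, no tail condition is needed. This threshold is sharp: beyond it, a Haar spike-and-slab posterior can be inconsistent. The upper bounds follow from a generic theorem for product priors, which also covers Gaussian, Laplace and heavy-tailed series.

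## 1. Introduction

Let $\mathbf X_n=(X_1,\dots,X_n)$ be an i.i.d. sample from a density $p=e^L$ on $[0,1]^d$. We put a prior on $L$ and ask how fast the posterior concentrates in supremum norm. For a Hölder ball of smoothness $s$, the benchmark is the minimax rate (Khas'minskii, 1979; Giné and Nickl, 2016)
$$\varepsilon_n=\Big(\frac{\log n}{n}\Big)^{s/(2s+d)}.$$

The testing theory of Ghosal, Ghosh and van der Vaart (2000) is well suited to the Hellinger distance, but it does not yield this rate (Giné and Nickl, 2011; Hoffmann, Rousseau and Schmidt-Hieber, 2015). For known $s$ and $d=1$, Castillo (2014) showed that truncated log-density priors attain $\varepsilon_n$ when $s>1$. Castillo (2017) used conjugacy to treat Pólya trees for $s\le1$. Sobolev losses for log-density priors were recently studied by Dolera, Favaro and Giordano (2026).

For unknown $s$, Hoffmann et al. (2015) proved that a spike-and-slab prior is optimal in Gaussian white noise, and Yoo, Rivoirard and Rousseau (2017) treated regression. In density estimation, Hoffmann et al. obtained adaptation for an abstract prior on a finite sieve. Castillo and Mismer (2021) obtained it for conjugate spike-and-slab Pólya trees when $s\le1$. The heavy-tailed priors of Agapiou and Castillo (2024) adapt in sup-norm in white noise, up to logarithms, while their density estimation results concern $L^1$ loss.

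The closest work is Naulet (2022, Theorem 2.2), on spike-and-slab log-density priors with $d=1$. The rate there is $\varepsilon_n$ for $s>1/2$ and $\varepsilon_n\log n$ for $s\le1/2$. The slab must have doubly exponential tails, and its scale involves a number $s_0\le s$.

We prove that, for every $s>0$ and every $d$,
$$\mathbb E_L\,\Pi\big(\|L_\theta-L\|_\infty>M\varepsilon_n\mid\mathbf X_n\big)\le n^{-c}.$$
This holds for Naulet's prior in its whole range $s\ge s_0$. It also holds for priors that involve no $s_0$. These include priors with arbitrarily heavy slabs, and Gaussian-slab priors that do not depend on $n$. Some control of the finest levels is still required, and we show by a counterexample that it cannot be dispensed with.

The proof uses neither tests nor preliminary consistency. We compare each parameter with a copy in which the offending coordinates have been reset, and we bound the likelihood ratio by convex duality. The result is a generic theorem whose hypotheses concern only the one-dimensional marginals of the prior. It also extends the rate of Castillo (2014) to all $s>0$.

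## 2. Wavelet series priors on the log-density

### 2.1. Log-density priors

Let $\{\psi_\lambda:\lambda\in\Lambda\}$ be an orthonormal basis of $L^2[0,1]^d$, where $\Lambda$ is the disjoint union of levels $\Lambda_j$, $j\ge0$. We write $|\lambda|=j$ for $\lambda\in\Lambda_j$, and assume the following.

- **(W1)** For $\lambda\in\Lambda_j$, $\psi_\lambda$ vanishes outside a box $I_\lambda$ of diameter at most $C2^{-j}$, and $\|\psi_\lambda\|_\infty\le C2^{jd/2}$. Each point lies in at most $C$ boxes of a given level, and $|\Lambda_j|\le C2^{jd}$.
- **(W2)** The constant function is a finite combination of the $\psi_\lambda$.
- **(W3)** Either the basis is the Haar basis, and we set $\nu=1$, or there is $\nu\in(0,1]$ such that $|\psi_\lambda(x)-\psi_\lambda(y)|\le C2^{jd/2}(2^j|x-y|)^\nu$ for $\lambda\in\Lambda_j$.

The wavelets of Cohen, Daubechies and Vial (1993) and their tensor products qualify. By (W1),
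$$\|\psi_\lambda\|_1\le C2^{-|\lambda|d/2},\qquad \Big\|\sum_{\lambda\in\Lambda_j}c_\lambda\psi_\lambda\Big\|_\infty\le C2^{jd/2}\max_{\lambda\in\Lambda_j}|c_\lambda|.\tag{2.1}$$

Let $\Theta$ be the set of sequences $\theta$ with $\sum_j2^{jd/2}\max_{\Lambda_j}|\theta_\lambda|<\infty$. For $\theta\in\Theta$, put
$$f_\theta=\sum_\lambda\theta_\lambda\psi_\lambda,\qquad L_\theta=f_\theta-\log\int e^{f_\theta},\qquad p_\theta=e^{L_\theta},\qquad \ell(\theta)=\sum_{i=1}^nL_\theta(X_i).$$
The posterior associated with a prior $\Pi$ is proportional to $e^{\ell(\theta)}\Pi(d\theta)$. Its normalizing constant integrates to one over $\mathbf X_n$, so it is almost surely finite.

### 2.2. Spike-and-slab priors

Let $\xi$ have a density $\varphi$ that is bounded away from zero on every compact set. Fix scales $\sigma_j\in(0,1]$. The coefficients are independent, and for $\lambda\in\Lambda_j$,
$$\theta_\lambda\sim(1-\omega_j)\delta_0+\omega_j\,\mathrm{Law}(\sigma_j\xi).$$
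The weights may depend on $n$. We assume that, for some $b,\mu>0$ and all large $n$,
$$\omega_j\le\min\{1/2,\,2^{-j(d+\mu)}\}\ \text{ for all }j,\qquad \omega_j\ge n^{-b}\ \text{ if }2^{jd}\le n/\log^2n.\tag{2.2}$$
The finest levels are controlled in either of two ways.

- **(T)** $\omega_j=0$ whenever $2^{jd}>n/m_n$, for a sequence with $m_n/\log n\to\infty$.
- **(E)** $\mathbb Ee^{a|\xi|}<\infty$ for some $a>0$, and $j2^{jd/2}\sigma_j\to0$.

### 2.3. Adaptation under supremum loss

**Definition 2.1.** For $R,s>0$, $\Sigma(R,s)$ is the set of functions $L=\sum_\lambda\theta^L_\lambda\psi_\lambda$ such that $\int e^L=1$ and $|\theta_\lambda^L|\le R2^{-|\lambda|(s+d/2)}$ for all $\lambda$.

When the basis is more regular than $s$, this is a Hölder–Zygmund ball of log-densities.

**Theorem 2.1.** *Let $\Pi$ be a spike-and-slab prior satisfying (2.2) and either (T) or (E). For every $R>0$, and every $s>0$ such that $\inf_j2^{j(s+d/2)}\sigma_j>0$, there are $M,c>0$ such that, for large $n$,*
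$$\sup_{L\in\Sigma(R,s)}\mathbb E_L\,\Pi\big(\|L_\theta-L\|_\infty>M\varepsilon_n\mid\mathbf X_n\big)\le n^{-c}.$$
*If (T) holds, $\sigma_j\equiv1$ and $\varphi$ is bounded, then $d+\mu$ may be replaced by $d/2+\mu$ in (2.2).*

The same rate follows for $\|p_\theta-p\|_\infty$, because $\Sigma(R,s)$ is uniformly bounded. Three cases are worth recording.

1. Naulet's prior has $\sigma_j=2^{-j(s_0+1/2)}$ and satisfies (2.2) and (E). Its posterior therefore contracts at the exact rate for all $s\ge s_0$.
2. Under (T) we may take $\sigma_j\equiv1$ and any positive continuous $\varphi$. All $s>0$ are then covered. If $\varphi$ is bounded, the common choice $\omega_j=1/n$ is allowed.
3. A Gaussian or Laplace slab with $\sigma_j=2^{-jd/2}(1+j)^{-2}$ and $\omega_j=2^{-(j+1)(d+1)}$ satisfies (E). This prior is untruncated, does not depend on $n$, and adapts to all $s>0$.

The next theorem shows that the order $n/\log n$ in (T) cannot be increased.

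**Theorem 2.2.** *Take $d=1$, the Haar basis, $\sigma_j\equiv1$ and $\varphi$ bounded. Suppose that $n^{-b}\le\omega_j\le\min\{1/2,2^{-j(1+\mu)}\}$ for $j<J_n$, and $\omega_j=0$ for $j\ge J_n$, where*
$$2^{J_n}\le2n,\qquad 2^{J_n}\,\frac{\log n}{n}\to\infty.$$
*If $0<s<1/(96b+48)$, there are log-densities $L_n$, whose ordinary $s$-Hölder norms tend to zero, such that*
$$\mathbb E_{L_n}\Pi\big(\|p_\theta-e^{L_n}\|_\infty\le1/3\mid\mathbf X_n\big)\to0.$$

These $L_n$ belong to every $\Sigma(R,s)$ for large $n$. An example is a Gaussian slab with $\omega_j=n^{-2}$ for $2^j\le n$. This is a prior of the type that Hoffmann et al. (2015) prove optimal in white noise.

Section 3 states the generic theorem and outlines its proof, and Section 4 discusses the results. Section 5 derives the examples, and Section 6 proves the generic theorem. Section 7 contains the auxiliary lemmas and the proof of Theorem 2.2.

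## 3. A generic theorem and the ideas behind its proof

### 3.1. Notations

Fix $R$, $s$ and $L\in\Sigma(R,s)$. Let $P$ be the law with density $p=e^L$, and let $\mathbb P_n$ be the empirical measure. For a function $v$, write $v_\lambda=\langle v,\psi_\lambda\rangle$. Choose a point $x_\lambda\in I_\lambda$, and put
$$p_\lambda=p(x_\lambda),\qquad Z_\lambda=(\mathbb P_n-P)\psi_\lambda,\qquad\tau=\sqrt{\log n/n},\qquad\beta=\min(s,\nu)/2.$$
Let $j_n$ be the least integer with $2^{-j_n(s+d/2)}<\tau$. Then
$$2^{-j_ns}\le\varepsilon_n\le2^{j_nd/2}\tau\le2^{d/2}\varepsilon_n.\tag{3.1}$$
When an index $\lambda$ is under discussion, $j$ denotes its level.

### 3.2. Contraction for product priors

**Assumption 1.** The prior is a product $\Pi=\bigotimes_\lambda\pi_\lambda$, possibly depending on $n$. There are constants $A,\mu>0$, sequences $1\le b_n=n^{o(1)}$ and $m_n$ with $m_n/\log n\to\infty$, and radii $a_j=a_{j,n}\ge0$ with
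$$\sum_{j\ge j_n}2^{jd/2}a_j\le A\varepsilon_n,$$
such that the following hold for large $n$.

- **(A1)** If $j<j_n$ and $|t|\le R2^{-j(s+d/2)}$, then $\pi_\lambda([t-\tau,t+\tau])\ge n^{-b_n}$.
- **(A2)** If $j\ge j_n$, then $\pi_\lambda(|t|\le a_j)\ge1/2$ and $\pi_\lambda(a_j<|t|\le n^{-1/2}\log n)\le2^{-j(d+\mu)}$.
- **(A3)** If $j\ge j_n$ and $2^{jd}>n/m_n$, then $\int_{|t|>a_j}\exp(m_n2^{jd/2}|t|)\,\pi_\lambda(dt)\le2^{-j(d+\mu)}$.

By (A3) and the Borel–Cantelli lemma, almost surely $|\theta_\lambda|\le a_j$ for all but finitely many $\lambda$. In particular $\Pi(\Theta)=1$.

**Theorem 3.1.** *Under Assumption 1, put $r_n=\sqrt{b_n}\,\varepsilon_n$. There are $M,c,k>0$ such that, for large $n$ and all $L\in\Sigma(R,s)$, the set*
$$\big\{\theta:\ \|L_\theta-L\|_\infty\le Mr_n,\ \text{ and }\ |\theta_\lambda|\le a_{|\lambda|}\text{ whenever }|\lambda|\ge j_n+k\big\}$$
*has expected posterior probability at least $1-n^{-c}$.*

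**Corollary 3.1.** *Let $\theta_\lambda=\sigma_j\xi_\lambda$, with $\xi_\lambda$ i.i.d. of density $\varphi$. For all $R,s>0$, the following posteriors contract in sup-norm, uniformly over $\Sigma(R,s)$, at the stated rates.*

1. *The series is restricted to $j<j_n$, $\varphi$ is bounded away from zero on compact sets, and $2^{-j(s+d/2)}\le\sigma_j\le1$. The rate is $\varepsilon_n$.*
2. *The series is infinite, $\varphi(x)\propto e^{-|x|^r}$ with $r\ge1$, and $\sigma_j=2^{-j(s+d/2)}(1+j)^{-1/r}$. The rate is $\varepsilon_n$.*
3. *The series is restricted to $2^{jd}\le n/\log^2n$, and $\varphi(x)\ge c/(1+x^2)$ and $\mathbb P(|\xi|>x)\le C/x$, as for the Cauchy and horseshoe laws. The rate is $\varepsilon_n$ if $\sigma_j\equiv n^{-3}$, and $\sqrt{\log n}\,\varepsilon_n$ if $\sigma_j=2^{-j^2}$.*

Item 1 extends the rate in Castillo (2014, Theorem 2) from $s>1$ to $s>0$. The priors in item 3 do not depend on $s$. The second of them is a truncated version of the oversmoothed prior of Agapiou and Castillo (2024).

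### 3.3. Guidelines for the proof

The proof uses constants $\eta,k,K,j_0,M$, chosen in this order.

- $\eta\in(0,1)$ is small.
- $k\ge1$ is the least integer with $(A+R)2^{-kd/2}\le\eta$.
- $K\ge1$ is large in terms of $\eta$.
- $j_0$, and then $M\ge K$, are large. In particular, the constant function lies in the span of the levels $j<j_0$.

The letters $C,C_1,C_2$ denote constants depending only on the basis and on $(R,s,A,\mu)$. Constants $C_\eta$ may also depend on $\eta$. None of them depends on $K$, $j_0$ or $M$. Finally $n$ is taken large, uniformly in $L$.

Put $j_1=j_n+k$, and let $J$ be the least integer with $2^{Jd/2}\tau\ge\eta$. For large $n$ we have $j_0<j_n<j_1<J$. By (3.1) and the condition on the radii,
$$a_j+R2^{-j(s+d/2)}\le(A+R)2^{-(j-j_n)d/2}\tau\qquad(j\ge j_n).\tag{3.2}$$
The right side is at most $\eta\tau$ when $j\ge j_1$.

Let $\mathsf P$ be the orthogonal projection onto the levels $j<j_0$. Define the thresholds
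$$T_j=K\big(\sqrt{b_n}\,\tau+Mr_n2^{-j(\beta+d/2)}\big),\qquad j<j_1.$$
The second term absorbs the interaction between coefficients caused by $p$ not being constant. The factor $2^{-j\beta}$ makes it summable over levels.

**Lemma 3.1.** *The constants $j_0$ and $M$ can be chosen so that the following holds. Let $v=\sum v_\lambda\psi_\lambda$ satisfy $\|\mathsf Pv\|_2\le Kr_n$, $|v_\lambda|\le T_j$ for $j_0\le j<j_1$, and $|v_\lambda|\le a_j+R2^{-j(s+d/2)}$ for $j\ge j_1$. Then $\|v\|_\infty\le Mr_n$.*

We attach to each $\theta$ a set $S(\theta)$ of indices to be reset.

- An index with $j\ge j_1$ belongs to $S(\theta)$ if and only if $|\theta_\lambda|>a_j$.
- If $\|\mathsf P(L_\theta-L)\|_2\le Kr_n$ (the *local case*), the remaining members of $S(\theta)$ are the indices with $j_0\le j<j_1$ and $|\theta_\lambda-\theta^L_\lambda|>T_j$.
- Otherwise (the *global case*), $S(\theta)$ contains every index with $j<j_1$.

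The set $S(\theta)$ is almost surely finite. If it is empty, Lemma 3.1 gives $\|L_\theta-L\|_\infty\le Mr_n$.

Slicing the parameter space by the set of offending coordinates, with a separate coarse block, is an idea of Naulet (2022). Comparing a bad slice with a good one is also the principle behind the sieve theorem of Hoffmann et al. (2015), and behind Peierls arguments in statistical mechanics.

With $A'=1+A+R$, coordinates will be reset to the intervals
$$B_\lambda=[\theta_\lambda^L-A'\tau,\ \theta_\lambda^L+A'\tau]\quad(j<j_1),\qquad B_\lambda=[-a_j,a_j]\quad(j\ge j_1).$$
For $j_n\le j<j_1$, (3.2) shows that $B_\lambda\supset[-a_j,a_j]$. Hence (A1) and (A2) give
$$\pi_\lambda(B_\lambda)\ge n^{-b_n}\quad(j<j_1),\qquad\pi_\lambda(B_\lambda)\ge1/2\quad(j\ge j_1).\tag{3.3}$$

The only probabilistic input is the following lemma. Write $W_\lambda=\exp\{nZ_\lambda^2/(2p_\lambda)\}$.

**Lemma 3.2.** *There is an event $\Omega_n$ of probability at least $1-C/n$ on which*
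$$|Z_\lambda|\le C_1\tau\quad(j<J),\qquad\mathbb P_n(I_\lambda)\le C_\eta\tau^2\quad(j\ge J).$$
*Moreover, $\mathbb E_L[W_\lambda\mathbf 1_{\Omega_n}]\le n^{C\eta}$ for $j_1\le j<J$.*

The main step is deterministic. For a sufficiently large constant $C_2$, define
$$F_\lambda(t)=\begin{cases}n^{-3b_n},&j<j_1,\\ n^{C_2\eta}\,W_\lambda\,e^{-\eta n\tau|t|}\,\mathbf 1_{|t|>a_j},&j_1\le j<J,\\ \exp(m_n2^{jd/2}|t|)\,\mathbf 1_{|t|>a_j},&j\ge J.\end{cases}$$

**Proposition 3.1.** *On $\Omega_n$, the following holds for every $\theta\in\Theta$ such that $S=S(\theta)$ is finite. If $\theta'_\lambda\in B_\lambda$ for $\lambda\in S$, and $\theta'_\lambda=\theta_\lambda$ for $\lambda\notin S$, then*
$$e^{\ell(\theta)-\ell(\theta')}\le\prod_{\lambda\in S}F_\lambda(\theta_\lambda).$$

## 4. Discussion

**Low smoothness.** For $s\le1/2$, Naulet (2022) controls the coefficients at level $j$ to within $2^{-j/2}\varepsilon_n$. Each of about $\log n$ levels then contributes $\varepsilon_n$ to the sup-norm. With our thresholds and bounded $b_n$, level $j$ contributes a multiple of $2^{jd/2}\tau+2^{-j\beta}\varepsilon_n$. These contributions sum to $O(\varepsilon_n)$ for any $\beta>0$, so the value $s=d/2$ plays no special role.

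**Tails of the slab.** A Taylor expansion of the likelihood at $\theta$ would require $\|L_\theta-L\|_\infty$ to be small. We expand only at $\theta'$, which is close to the truth by construction. The displacement from $\theta'$ to $\theta$, however large, is handled by convexity. This is why no tail bound is needed at levels $j<J$.

**The finest levels.** Beyond resolution $n/\log n$, some dyadic cells contain no observation. A very deep hole in such a cell costs nothing in likelihood, yet it changes wavelet coefficients at every coarser level. It can cancel many coefficients of the truth, and so produce a sparser representation that the prior prefers. This is the mechanism behind Theorem 2.2. It has no counterpart in white noise.

**Derivatives.** Let $1\le r<s$ be an integer, and suppose the derivatives of order $r$ of $\psi_\lambda$ are $O(2^{j(r+d/2)})$. For spike-and-slab priors we take $a_j=0$. On the set in Theorem 3.1, the coefficients of $L_\theta-L$ are then $O(2^{-jd/2}\varepsilon_n)$ for $j<j_1$, and equal $-\theta_\lambda^L$ for $j\ge j_1$. Summing over levels gives the rate $\varepsilon_n^{(s-r)/s}$ for derivatives of order $r$.

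**Limitations.** As in the earlier work on log-density priors, the true density is bounded away from zero. Theorem 2.2 is proved only for the Haar basis and small $s$. We do not settle truncation at exactly a constant multiple of $n/\log n$.

## 5. Proofs of Theorem 2.1 and Corollary 3.1

*Proof of Theorem 2.1.* We check Assumption 1 with $a_j=0$ and $b_n=b+1$.

If $|t|\le R2^{-j(s+d/2)}$, then $|t|/\sigma_j\le G$ for a constant $G$. Since $\sigma_j\le1$,
$$\mathbb P(|\sigma_j\xi-t|\le\tau)\ge\mathbb P(|\xi-t/\sigma_j|\le\tau)\ge2\tau\inf_{|x|\le G+1}\varphi(x).\tag{5.1}$$
For large $n$, every $j<j_n$ has $2^{jd}\le n/\log^2n$, and hence $\omega_j\ge n^{-b}$. This gives (A1). Condition (A2) is immediate from (2.2), and (A3) is trivial under (T).

Under (E), let $e_n=\sup\{j2^{jd/2}\sigma_j:2^{jd}>\sqrt n\}$, which tends to zero. Put $m_n=\log n\cdot\min\{\log n,e_n^{-1/2}\}$. If $2^{jd}>n/m_n$, then $j\ge c\log n$, and so $m_n2^{jd/2}\sigma_j\le C\sqrt{e_n}$. For large $n$, the integral in (A3) is therefore at most $2\omega_j\le2^{-j(d+\mu/2)}$. Assumption 1 holds with $\mu/2$ in place of $\mu$.

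For the last assertion, only (A2) needs checking. If $j\ge j_n$ and $\omega_j>0$, then $2^{jd}\le n$, and for large $n$
$$\pi_\lambda(0<|t|\le n^{-1/2}\log n)\le2\|\varphi\|_\infty2^{-j(d/2+\mu)}n^{-1/2}\log n\le2^{-j(d+\mu/2)}.\qquad\square$$

*Proof of Corollary 3.1.* Take $m_n=\log^2n$ throughout. Item 1 follows from (5.1), with $a_j=0$.

For item 2, note that $\tau\le2^{-j(s+d/2)}$ when $j<j_n$. The probability in (A1) is thus at least $c\tau\exp\{-(R+1)^r(1+j)\}$, so $b_n$ can be constant.

Take $a_j=A_02^{-j(s+d/2)}$. At the levels concerned by (A3), $m_n2^{jd/2}\sigma_j\le1/2$ for large $n$. For $x\ge1$,
$$\mathbb E\big[e^{|\xi|/2}\mathbf 1_{|\xi|>x}\big]\le Ce^{-x^r/4}.$$
Applying this with $x=A_0(1+j)^{1/r}$ and $A_0$ large proves both (A2) and (A3).

For item 3, the probability in (A1) is at least $c\tau\sigma_j$, and $\pi_\lambda(|t|>a_j)\le C\sigma_j/a_j$. Condition (A3) is trivial. Set $a_j=0$ above the truncation. Below it, take $a_j=1/n$ and $b_n=4$ when $\sigma_j=n^{-3}$. Take $a_j=2^{-j^2/2}$ and $b_n=C\log n$ when $\sigma_j=2^{-j^2}$. In both cases the radii satisfy the summability condition, and (A2) holds with $\mu=d/2$. $\square$

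## 6. Proof of Theorem 3.1

### 6.1. Summing over the slices

Work on $\Omega_n$, and fix a finite nonempty set $S$. Apply Proposition 3.1 to any $\theta$ with $S(\theta)=S$. Average over $(\theta'_\lambda)_{\lambda\in S}$, drawn from the prior conditioned on $\prod_SB_\lambda$, and then integrate over $\theta$. Since $\Pi$ is a product,
$$\int_{\{S(\theta)=S\}}e^{\ell}\,d\Pi\le\prod_{\lambda\in S}w_\lambda\int e^{\ell}\,d\Pi,\qquad w_\lambda=\frac{\int F_\lambda\,d\pi_\lambda}{\pi_\lambda(B_\lambda)}.$$
Sum over $S$ and write $w=\sum_\lambda w_\lambda$. This gives
$$\Pi(S(\theta)\ne\varnothing\mid\mathbf X_n)\le\min\{1,e^w-1\}\le2w.$$

We bound $w_\lambda$ using (3.3).

- For $j<j_1$, we have $w_\lambda\le n^{-2}$. There are at most $n$ such indices.
- For $j_1\le j<J$, split the integral at $|t|=n^{-1/2}\log n$. By (A2), and because $2^{jd}\le n$,
$$w_\lambda\le2n^{C_2\eta}W_\lambda\big(2^{-j(d+\mu)}+e^{-\eta\log^{3/2}n}\big)\le4n^{C_2\eta}W_\lambda2^{-j(d+\mu)}.$$
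- For $j\ge J$, we have $2^{jd}\ge\eta^2n/\log n>n/m_n$. So (A3) gives $w_\lambda\le2\cdot2^{-j(d+\mu)}$.

By Lemma 3.2,
$$\mathbb E_L\Pi(S(\theta)\neq\varnothing\mid\mathbf X_n)\le\frac Cn+Cn^{C\eta}2^{-j_n\mu}\le\frac Cn+Cn^{C\eta}\Big(\frac{\log n}n\Big)^{\mu/(2s+d)}.$$
For small $\eta$, this is at most $n^{-c}$. Every $\theta$ with $S(\theta)=\varnothing$ lies in the set of the theorem, by Lemma 3.1. $\square$

### 6.2. Proof of Proposition 3.1

Split $S$ into $S_1$, $S_2$ and $S_3$, according as $j<j_1$, $j_1\le j<J$ or $j\ge J$. We use the following bounds, proved in Section 7.1:
$$\|L\|_\infty\le C,\qquad\sup_{x\in I_\lambda}|p(x)-p_\lambda|\le C2^{-j\beta}.\tag{6.1}$$

**Step 1: the comparison function.** Put $g=L_\theta+\sum_{S}(\theta'_\lambda-\theta_\lambda)\psi_\lambda$ in the local case, and $g=f_{\theta'}$ in the global case. Define
$$q=e^g,\qquad v=g-L,\qquad h=L_\theta-g.$$
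In both cases $g-f_{\theta'}$ is constant, and $h$ lies in the span of $\{\psi_\lambda:\lambda\in S\}$. For $j\ge j_0$ we have $h_\lambda=\theta_\lambda-\theta'_\lambda$. If $j\ge j_0$ or $\lambda\in S$, we have $v_\lambda=\theta'_\lambda-\theta^L_\lambda$. Therefore
$$|v_\lambda|\le A'\tau\quad(\lambda\in S_1),\qquad|v_\lambda|\le a_j+R2^{-j(s+d/2)}\le\eta\tau\quad(j\ge j_1).\tag{6.2}$$

In the local case, $\mathsf Pv=\mathsf P(L_\theta-L)$, so Lemma 3.1 applies to $v$ once $K\ge A'$. In the global case, (2.1), (3.1) and (6.2) give, for large $K$,
$$\|v\|_\infty\le C_\eta\varepsilon_n\le Kr_n/2.\tag{6.3}$$
Since $\beta<s$ and $b_n=n^{o(1)}$, in both cases we have for large $n$
$$\|v\|_\infty\le Mr_n\le2^{-j_1\beta}.\tag{6.4}$$

**Step 2: the scores.** Let $D_\lambda=\mathbb P_n\psi_\lambda-\int q\psi_\lambda$. Then
$$Z_\lambda-D_\lambda=\int p(e^v-1)\psi_\lambda=p_\lambda v_\lambda+\int(p-p_\lambda)v\psi_\lambda+\int p(e^v-1-v)\psi_\lambda.$$
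By (2.1), (6.1) and (6.4),
$$|D_\lambda-Z_\lambda|\le C|v_\lambda|+CMr_n2^{-jd/2}2^{-\beta\min(j,j_1)}.$$
For $j\ge j_1$, the last term is at most $CM\sqrt{b_n}\,2^{-j_1\beta}\tau=o(\tau)$. With (6.2) and Lemma 3.2, we obtain
$$|D_\lambda|\le CT_j/K\quad(\lambda\in S_1),\qquad|D_\lambda-Z_\lambda|\le C\eta\tau\quad(\lambda\in S_2).\tag{6.5}$$
For $\lambda\in S_3$, the volume of $I_\lambda$ is at most $C2^{-Jd}\le C_\eta\tau^2$. Hence
$$|D_\lambda|\le\|\psi_\lambda\|_\infty\Big(\mathbb P_n(I_\lambda)+\int_{I_\lambda}q\Big)\le C_\eta2^{jd/2}\tau^2.\tag{6.6}$$

**Step 3: duality.** We remove the normalizing constant in the classical way (Silverman, 1982). Since $\log x\le x-1$, we have $\ell(\theta')\ge n\mathbb P_ng-n(\int q-1)$. Also $\int qe^h=1$. Thus
$$\Delta:=\frac{\ell(\theta)-\ell(\theta')}n\le\mathbb P_nh-\int q(e^h-1)=\sum_{\lambda\in S}h_\lambda D_\lambda-\int q(e^h-1-h).$$

The convex conjugate of $e^x-1-x$ is $\Phi(t)=(1+t)\log(1+t)-t$. For $|t|\le1/2$, it satisfies $\Phi(t)\le\frac12(1+|t|)t^2$. For any function $y$ with $|y|\le q/2$, the Fenchel–Young inequality gives
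$$\Delta\le\sum_{\lambda\in S}h_\lambda D_\lambda-\langle h,y\rangle+\int q\,\Phi(y/q).$$
No bound on $h$ is needed here.

We choose $y=y_1+y_2$, where
$$y_1=\sum_{S_1}D_\lambda\psi_\lambda+z,\qquad y_2=\sum_{S_2}y_\lambda\psi_\lambda,\qquad y_\lambda=D_\lambda+\eta\tau\,\mathrm{sgn}(h_\lambda).$$
The function $z$ is specified in Step 5, and will satisfy $\|z\|_\infty=O(r_n)$. By (2.1) and (6.5),
$$\|y_1\|_\infty=O(r_n)=o(1),\qquad\|y_2\|_\infty\le C\sum_{j<J}2^{jd/2}\tau\le C\eta.$$
Also $q/p\to1$ uniformly, by (6.4). Thus $\|y/q\|_\infty\le C\eta\le1/2$ for small $\eta$, and
$$\Delta\le-\langle h,z\rangle-\eta\tau\sum_{S_2}|h_\lambda|+\sum_{S_3}h_\lambda D_\lambda+\frac{1+C\eta}2\int\frac{y^2}p.\tag{6.7}$$

**Step 4: the quadratic term.** Put $\tilde y=\sum_{S_2}p_\lambda^{-1/2}y_\lambda\psi_\lambda$. Then
$$p^{-1/2}y_2-\tilde y=\sum_{S_2}y_\lambda\big(p^{-1/2}-p_\lambda^{-1/2}\big)\psi_\lambda.$$
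By (6.1) and the bounded overlap in (W1), the terms of level $j$ in this sum have total $L^2$ norm at most $C2^{-j\beta}\|\tilde y\|_2$. Summing over $j\ge j_1$ gives
$$\int\frac{y_2^2}{p}\le(1+o(1))\|\tilde y\|_2^2=(1+o(1))\sum_{S_2}\frac{y_\lambda^2}{p_\lambda}.$$

For $\lambda\in S_2$, we have $|y_\lambda-Z_\lambda|\le C\eta\tau$ and $|Z_\lambda|\le C_1\tau$. Now use $y^2\le(1+\eta)y_2^2+(1+\eta^{-1})y_1^2$. We obtain a constant $\kappa>0$ of the form $1/C_\eta$ such that
$$\frac{1+C\eta}2\int\frac{y^2}p\le\sum_{S_2}\Big(\frac{Z_\lambda^2}{2p_\lambda}+C\eta\tau^2\Big)+\frac1{4\kappa}\Big(\sum_{S_1}D_\lambda^2+\|z\|_2^2\Big).\tag{6.8}$$

**Step 5: the low levels.** We choose $z$ so that
$$Q:=-\langle h,z\rangle+\frac1{4\kappa}\Big(\sum_{S_1}D_\lambda^2+\|z\|_2^2\Big)\le-3b_n|S_1|\tau^2.\tag{6.9}$$

*Local case.* Take $z=\kappa\sum_{S_1}T_j\,\mathrm{sgn}(h_\lambda)\psi_\lambda$. By (2.1), $\|z\|_\infty=O(r_n)$. For $\lambda\in S_1$ and $K\ge2A'$, we have $|h_\lambda|\ge T_j-A'\tau\ge T_j/2$. By (6.5), for large $K$,
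$$Q\le\Big(-\frac\kappa2+\frac{C}{\kappa K^2}+\frac\kappa4\Big)\sum_{S_1}T_j^2\le-\frac{\kappa K^2}8\,b_n|S_1|\tau^2.$$
This proves (6.9) when $\kappa K^2\ge24$.

*Global case.* We have $h=(L_\theta-L)-v$, so (6.3) gives $\|\mathsf Ph\|_2\ge Kr_n/2$. Take $z=\kappa Kr_n\,\mathsf Ph/\|\mathsf Ph\|_2$. It involves only levels below $j_0$, so $\|z\|_\infty=O(r_n)$.

By (3.1), $|S_1|\tau^2\le C_\eta\varepsilon_n^2$. Bessel's inequality and (6.3) then yield
$$\sum_{S_1}D_\lambda^2\le2\sum_{S_1}Z_\lambda^2+2\|p(e^v-1)\|_2^2\le C_\eta\varepsilon_n^2.$$
Hence $Q\le-\kappa K^2r_n^2/4+C_\eta\varepsilon_n^2$. Since $b_n|S_1|\tau^2\le C_\eta r_n^2$, (6.9) holds for large $K$.

Every requirement on $K$ in Steps 1 and 5 involves only constants of the form $C_\eta$. So $K$ can indeed be chosen before $j_0$ and $M$.

**Step 6: conclusion.** For $\lambda\in S_2$, we have $|h_\lambda|\ge|\theta_\lambda|-\eta\tau$. For $\lambda\in S_3$, we have $|h_\lambda|\le2|\theta_\lambda|$. Combine (6.6)–(6.9), and use $n\tau^2=\log n$:
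$$n\Delta\le-3b_n|S_1|\log n+\sum_{S_2}\Big(\frac{nZ_\lambda^2}{2p_\lambda}+C_2\eta\log n-\eta n\tau|\theta_\lambda|\Big)+C_\eta\log n\sum_{S_3}2^{jd/2}|\theta_\lambda|.$$
For large $n$ we have $C_\eta\log n\le m_n$. The right side is then at most $\sum_S\log F_\lambda(\theta_\lambda)$. $\square$

## 7. Auxiliary results and remaining proofs

### 7.1. Proofs of (6.1) and of the lemmas

*Proof of (6.1).* By (2.1), the level-$l$ part of $L$ is bounded by $C2^{-ls}$. By (W1) and (W3), its oscillation on $I_\lambda$ is at most
$$C2^{-ls}\min\{1,2^{(l-j)\nu}\}\le C2^{-ls}2^{(l-j)\beta}.$$
In the Haar case this holds because the level-$l$ part is constant on $I_\lambda$ when $l<j$. Sum over $l$, using $\beta<s$, and exponentiate. $\square$

*Proof of Lemma 3.1.* By (2.1) and (3.1),
$$\|v\|_\infty\le C2^{j_0d/2}Kr_n+C\sum_{j_0\le j<j_1}2^{jd/2}T_j+C\varepsilon_n\le\big(C_\eta K2^{j_0d/2}+CKM2^{-j_0\beta}\big)r_n.$$
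Choose $j_0$ so that $CK2^{-j_0\beta}\le1/2$, and then $M\ge2C_\eta K2^{j_0d/2}$. $\square$

*Proof of Lemma 3.2.* We use Bernstein's inequality (Boucheron, Lugosi and Massart, 2013). If $Y_i$ are i.i.d. and centered, with $|Y_i|\le B$ and variance at most $V$, then
$$\mathbb P\Big(\Big|\frac1n\sum_iY_i\Big|>x\Big)\le2\exp\Big(-\frac{nx^2}{2V+2Bx/3}\Big).$$

For $j<J$, we have $P\psi_\lambda^2\le C$ and $\|\psi_\lambda\|_\infty\tau\le C\eta\le C$. So $\mathbb P(|Z_\lambda|>C_1\tau)\le2n^{-2}$, for a constant $C_1$ that does not depend on $\eta$.

Each dyadic cube of side $2^{-J}$ has probability at most $C_\eta\tau^2$. With probability at least $1-2n^{-2}$, its empirical measure is at most a larger constant $C_\eta$ times $\tau^2$. Each $I_\lambda$ with $j\ge J$ meets boundedly many such cubes. A union bound over $O(n)$ events defines $\Omega_n$.

Now let $j_1\le j<J$. By (6.1), $P\psi_\lambda^2\le p_\lambda+o(1)$. For $0\le x\le C_1\tau$, Bernstein's inequality gives
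$$\mathbb P(|Z_\lambda|>x)\le2\exp\Big(-\frac{nx^2}{2(p_\lambda+C\eta)}\Big)\le2n^{C\eta}\exp\Big(-\frac{nx^2}{2p_\lambda}\Big).$$
Therefore
$$\mathbb E_L[W_\lambda\mathbf 1_{\Omega_n}]\le1+\int_0^{C_1\tau}\frac{nx}{p_\lambda}e^{nx^2/(2p_\lambda)}\,\mathbb P(|Z_\lambda|>x)\,dx\le1+Cn^{C\eta}\log n.$$
For large $n$, this is at most $n^{C\eta}$ with a larger $C$. $\square$

### 7.2. Proof of Theorem 2.2

In this section, constants may depend on $s$, $b$, $\mu$ and $\varphi$. Let $\psi_{j,k}$ equal $2^{j/2}$ on the left half of $[k2^{-j},(k+1)2^{-j})$ and $-2^{j/2}$ on the right half. The coefficient of the constant function does not affect $L_\theta$, and we omit it. Put
$$N=\log_2n,\quad k_1=\lfloor N/4\rfloor,\quad k_2=\lfloor(1-6s)N\rfloor,\quad\zeta=n^{-1/2}\log^4n,\quad\zeta'=n^{-1/2}\log^{-3}n.$$
For large $n$, we have $k_1<k_2<J_n$.

**Step 1: the truth.** Let the only nonzero coefficients of $\theta^0$ be
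$$\theta^0_{j,0}=n^{-1/2}2^{j/2}\quad(j<k_1),\qquad\theta^0_{j,0}=2\zeta\quad(k_1\le j<k_2).$$
Then
$$\|f_{\theta^0}\|_\infty\le n^{-1/4}+Cn^{-3s}\log^4n=o(n^{-2s}).\tag{7.1}$$
We first take $L=L_{\theta^0}$ as the truth, and show that
$$\mathcal G=\{\theta:\|p_\theta-1\|_\infty\le1/2\}$$
has vanishing expected posterior mass.

With probability tending to one, both of the following hold.

(a) $|Z_{j,k}|\le Cn^{-1/2}\log n$ for all $j<J_n$ and all $k$.

(b) Some dyadic interval $I\subset[0,2^{-k_2})$ of length $2^{-J_n}$ contains no observation.

Claim (a) follows from Bernstein's inequality, since $\|\psi_{j,k}\|_\infty\le\sqrt n$.

For (b), there are at least $n^{6s}/\log n$ candidate intervals. Each is empty with probability at least $(1-2^{1-J_n})^n=n^{-o(1)}$. These events are pairwise negatively correlated, because $1-x-y\le(1-x)(1-y)$. The number of empty intervals thus has diverging mean, and variance at most its mean. Chebyshev's inequality gives (b).

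We now work on the event where (a) and (b) hold.

**Step 2: the denominator.** Define $\theta^*$ by
$$f_{\theta^*}=f_{\theta^0}-n^{-1/2}\big(2^{J_n}\mathbf 1_I-1\big).$$
The function $2^{J_n}\mathbf 1_I-1$ has one nonzero Haar coefficient at each level $j<J_n$, of modulus $2^{j/2}$. Call its index $(j,k(j))$. For $j<k_2$, we have $k(j)=0$ and the coefficient is positive. Hence $\theta^*$ vanishes at all levels below $k_1$. It is supported on $\{(j,k(j)):k_1\le j<J_n\}$, and its entries are bounded by $2$.

Let $\mathcal B$ be the set of all $\theta^*+t$, where $t$ is supported on these indices and $\max|t_\lambda|\le\zeta'$. The weights satisfy $\prod_j(1-\omega_j)^{2^j}\ge c$, so
$$\Pi(\mathcal B)\ge c\prod_{k_1\le j<J_n}(c\,\omega_j\zeta').$$

Lowering the series on $I$ does not change its values at the observations, and it decreases the normalizing integral. Also $\|f_t\|_\infty\le C\zeta'\sqrt n=o(1)$. By (a), for $\theta=\theta^*+t\in\mathcal B$,
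$$\ell(\theta)-\ell(\theta^0)\ge n\mathbb P_nf_t-n\log Pe^{f_t}\ge n(\mathbb P_n-P)f_t-nPf_t^2\ge-\frac{C}{\log n}.$$
After adjusting $c$, we get the deterministic lower bound
$$\int e^{\ell-\ell(\theta^0)}\,d\Pi\ge\mathcal D:=c\prod_{k_1\le j<J_n}(c\,\omega_j\zeta')\ge e^{-C\log^2n}.\tag{7.2}$$

**Step 3: the numerator.** Cover $\mathcal G$ by three sets.

Let $\mathcal G_1$ consist of the $\theta$ with more than $\log^3n$ nonzero coefficients. Under the prior, the number $H$ of nonzero coefficients satisfies
$$\mathbb Ee^H\le\exp\Big\{(e-1)\sum_j2^j\omega_j\Big\}\le C.$$
Hence $\Pi(\mathcal G_1)\le Ce^{-\log^3n}=o(\mathcal D)$.

Let $\mathcal G_2=\{\theta:\max_\lambda|\theta_\lambda-\theta^0_\lambda|\le\zeta\}$. For $k_1/2\le j<k_2$ we have $\theta^0_{j,0}>\zeta$, so these coordinates are nonzero on $\mathcal G_2$. Since $\varphi$ is bounded,
$$\Pi(\mathcal G_2)\le\prod_{k_1/2\le j<k_2}(C\omega_j\zeta).$$
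Compare this with $\mathcal D$, level by level.

- Each of the $N/8+O(1)$ levels $k_1/2\le j<k_1$ contributes at most $n^{-1/2+o(1)}$ to the ratio.
- Each level $k_1\le j<k_2$ contributes at most $C\log^7n$.
- Each of the at most $6sN+2$ levels $k_2\le j<J_n$ contributes at most $n^{b+1/2+o(1)}$.

By the assumption on $s$,
$$\log\frac{\Pi(\mathcal G_2)}{\mathcal D}\le\Big(-\frac1{16}+s(6b+3)+o(1)\Big)N\log n\to-\infty.$$

Let $\mathcal G_3=\mathcal G\setminus(\mathcal G_1\cup\mathcal G_2)$. For $\theta\in\mathcal G_3$, the function $u=L_\theta-L$ has $\|u\|_\infty\le1$ and at most $2\log^3n$ nonzero wavelet coefficients. Moreover $x:=\sqrt n\|u\|_2\ge\log^4n$. By (a), the Cauchy–Schwarz inequality and $Pe^u=1$,
$$\ell(\theta)-\ell(\theta^0)=n(\mathbb P_n-P)u-nP(e^u-1-u)\le Cx\log^{5/2}n-cx^2\le-c'\log^8n.$$

For any fixed set $\mathcal A$, Fubini's theorem gives $\mathbb E_L\int_{\mathcal A}e^{\ell-\ell(\theta^0)}d\Pi=\Pi(\mathcal A)$. Together with (7.2), this yields
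$$\mathbb E_L\Pi(\mathcal G\mid\mathbf X_n)\le o(1)+\mathcal D^{-1}\big(\Pi(\mathcal G_1)+\Pi(\mathcal G_2)+e^{-c'\log^8n}\big)\to0.$$

**Step 4: a Hölder truth.** The function $f_{\theta^0}$ has $O(\log n)$ jumps, at mutual distances at least $1/n$. Replace each jump by a linear interpolation over an interval of length $n^{-2}$. Normalize the result to a log-density $L_n$.

By (7.1), the $s$-Hölder norm of $L_n$ is $O(\|f_{\theta^0}\|_\infty n^{2s})=o(1)$. Also $\|e^{L_n}-e^L\|_1=O(n^{-2}\log n)$, so the laws of $\mathbf X_n$ under $L_n$ and under $L$ are at total variation distance $o(1)$. Hence $\mathbb E_{L_n}\Pi(\mathcal G\mid\mathbf X_n)\to0$.

Finally, $e^{L_n}\to1$ uniformly. So for large $n$, $\mathcal G$ contains every $\theta$ with $\|p_\theta-e^{L_n}\|_\infty\le1/3$. $\square$
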